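\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Sym}{Sym}

\title[A Short Proof of the Small-Height Estimate]
{A Short Proof of the Sharp Small-Height Estimate for Subcritical Special Lagrangian Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Wei showed that continuous viscosity solutions of the special Lagrangian equation in $B_R\subset\R^3$ with phase $|\Theta|<\pi/2$ satisfy an interior Lipschitz estimate under the sharp condition
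\[
\osc_{B_R}u\le MR^2,\qquad M<\sec\Theta.
\]
We give a short proof of their theorem. It keeps their two-point function and replaces their cofactor and determinant calculations by an elementary inequality for the tangent and a dimension count. In dimension $n$, the same argument gives the estimate for $M<\tan\frac{\pi}{2(n-1)}$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the special Lagrangian equation
\begin{equation}\label{eq:main}
F(D^2u):=\sum_{i=1}^n\arctan\lambda_i(D^2u)=\Theta,
\end{equation}
in which $\lambda_1\ge\dots\ge\lambda_n$ denote eigenvalues and the phase $\Theta$ is a constant. By the work of Harvey--Lawson \cite{HL}, the gradient graph of a smooth solution is a volume-minimizing Lagrangian submanifold of $\mathbb C^n$.

For \emph{critical} and \emph{supercritical} phases, $|\Theta|\ge(n-2)\pi/2$, the oscillation of a solution controls its gradient in the interior \cite{WarrenYuan}. Fan--Li--Wang \cite{FLW} discovered that this fails at every \emph{subcritical} phase $|\Theta|<(n-2)\pi/2$. Their three-dimensional examples are the entire solutions
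\begin{equation}\label{eq:example}
U_k(x)=\frac{\tan\Theta}{2}(x_1^2+x_2^2)
+\frac{\sec\Theta}{2}\operatorname{Re}\bigl(e^{2\mathrm ikx_3}(x_1+\mathrm ix_2)^2\bigr).
\end{equation}
Each has oscillation $\sec\Theta$ on $B_1$, while $\sup_{B_r}|DU_k|\to\infty$ as $k\to\infty$ for every $r>0$. Li and Wei proved that a gradient bound does hold at every smaller height. We write $\Lip_Eu$ for the Lipschitz seminorm of $u$ on $E$.

\begin{theorem}[Li--Wei {\cite[Theorem 1.1]{LW}}]\label{thm:main}
Given $|\Theta|<\pi/2$ and $0\le M<\sec\Theta$, there are $\rho\in(0,1)$ and $C>0$, determined by $|\Theta|$ and $M$, with the following property. Every continuous viscosity solution $u$ of \eqref{eq:main} in a ball $B_R\subset\R^3$ with $\osc_{B_R}u\le MR^2$ satisfies
\[
\Lip_{B_{\rho R}}u\le CR.
\]
\end{theorem}

In view of \eqref{eq:example}, the threshold $\sec\Theta$ cannot be raised. Our purpose is to give a simpler proof of Theorem~\ref{thm:main}.

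The theorem belongs to a range of phases with little regularity. Interior Hessian estimates hold for critical and supercritical phases \cite{WarrenYuan,WangYuanHessian}. At subcritical phases, however, Nadirashvili--Vl\u adu\c t \cite{NV} and Wang--Yuan \cite{WangYuanSingular} found viscosity solutions that are not $C^2$, and Mooney--Savin \cite{MS} found a Lipschitz one that is not $C^1$.

Like Li and Wei, we maximize a function of the form
\[
Z(x,y)=u(y)-u(x)-\phi(|y-x|)-\beta\Bigl|\frac{x+y}{2}-z\Bigr|^2,
\]
where $\phi$ is a strongly concave quadratic and $M\le\beta<\sec\Theta$. The difficulty is to exclude a positive interior maximum. In \cite{LW} this is done by shifting the Hessians at $x$ and $y$, reducing them to $2\times2$ Schur complements, and estimating a determinant from both sides with the help of cofactor identities for $3\times3$ matrices.

We work with eigenvalues instead. Let $X$ and $Y$ be the Hessians at $x$ and $y$. The concavity of $\phi$ makes the angle $\arctan\lambda_1(X)$ nearly $\pi/2$ and the angle $\arctan\lambda_3(Y)$ nearly $-\pi/2$. The other two angles of $X$ then add up to about $\Theta-\pi/2$, and those of $Y$ to about $\Theta+\pi/2$. Up to a small error, this forces one of the differences $\lambda_k(Y)-\lambda_{k+1}(X)$ to be at least
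\[
\tan\Bigl(\frac\Theta2+\frac\pi4\Bigr)-\tan\Bigl(\frac\Theta2-\frac\pi4\Bigr)=2\sec\Theta.
\]
The top $k$ eigenvectors of $Y$ and the bottom $3-k$ eigenvectors of $X$ provide three degrees of freedom for moving the two points. Keeping the direction of $y-x$ fixed uses only two of them, and along the remaining variation $Z$ has positive second derivative. The argument applies directly to viscosity solutions. It also yields the higher-dimensional estimate that Li and Wei expected at $\Theta=0$; see Remark~\ref{rem:higher}.

Doubling the variables with a concave modulus is the method of Ishii--Lions \cite{IL}, and the only result we quote is the theorem of sums \cite{CIL}. The form of $Z$ and the boundary argument in Step~1 below are taken from \cite{LW}, with different constants. The dimension count is the one familiar from the Courant--Fischer and interlacing theorems \cite[Chapter~4]{HJ}. The Ishii--Lions method has been applied to weighted sums of Hessian eigenvalues by Ferrari--Galise \cite{FG} and by Caneti--Ferrari \cite{CF}. The latter compare eigenvalues of $X$ and $Y$ with equal indices, whereas our proof depends on shifting the index by one.

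\section{Proof of the main theorem}

We denote by $\Sym(n)$ the real symmetric $n\times n$ matrices and put $X[\xi]=\xi^{\mathsf T}X\xi$. The structure of the equation enters through the following lemma.

\begin{lemma}\label{lem:gap}
Let $|\Theta|<\pi/2$ and $0<m<\sec\Theta$. There is $T=T(|\Theta|,m)>0$ such that, whenever $X,Y\in\Sym(3)$ satisfy $F(X)\le\Theta\le F(Y)$, one can find $\mu\in[-T,T]$ and subspaces $V,W\subset\R^3$ with $\dim V+\dim W=3$ and
\begin{equation}\label{eq:gap}
X[\xi]\le(\mu-m)|\xi|^2\quad\text{for }\xi\in V,
\qquad
Y[\eta]\ge(\mu+m)|\eta|^2\quad\text{for }\eta\in W.
\end{equation}
\end{lemma}

\begin{proof}
For $\theta,\theta'\in(-\pi/2,\pi/2)$ with $\theta+\theta'>0$,
\begin{equation}\label{eq:tan}
\tan\theta+\tan\theta'
=\frac{2\sin(\theta+\theta')}{\cos(\theta+\theta')+\cos(\theta-\theta')}
\ge\frac{2\sin(\theta+\theta')}{\cos(\theta+\theta')+1}
=2\tan\frac{\theta+\theta'}2.
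\end{equation}
Since $m<\sec\Theta$, we can fix $\gamma<\pi/2$ so close to $\pi/2$ that
\[
2\gamma\ge\frac\pi2+|\Theta|
\qquad\text{and}\qquad
\frac{\sin\gamma}{\cos\gamma+\cos\Theta}\ge m.
\]
Put $t=\tan\gamma$ and $T=t+m$. Let $a_1\ge a_2\ge a_3$ be the eigenvalues of $X$, and $b_1\ge b_2\ge b_3$ those of $Y$.

If $a_1\le t$, take $\mu=T$, $V=\R^3$, $W=\{0\}$. If $b_3\ge-t$, take $\mu=-T$, $V=\{0\}$, $W=\R^3$. Otherwise $\arctan a_1>\gamma$ and $\arctan b_3<-\gamma$, so
\[
\arctan b_1+\arctan b_2>\gamma+\Theta>0,
\qquad
\arctan(-a_2)+\arctan(-a_3)>\gamma-\Theta>0.
\]
Each of these four angles therefore exceeds $\gamma-|\Theta|-\pi/2\ge-\gamma$, which gives $b_1,b_2>-t$ and $a_2,a_3<t$. Moreover, by \eqref{eq:tan},
\[
(b_1-a_2)+(b_2-a_3)
\ge2\tan\frac{\gamma+\Theta}2+2\tan\frac{\gamma-\Theta}2
=\frac{4\sin\gamma}{\cos\gamma+\cos\Theta}\ge4m.
\]
Thus the interval $[a_{k+1}+m,\,b_k-m]$ is nonempty for some $k\in\{1,2\}$. Its left endpoint is below $T$ and its right endpoint is above $-T$, so it contains some $\mu\in[-T,T]$. Let $V$ be spanned by orthonormal eigenvectors of $X$ for $a_{k+1},\dots,a_3$, and $W$ by orthonormal eigenvectors of $Y$ for $b_1,\dots,b_k$.
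\end{proof}

Next we state the theorem of sums for solutions of \eqref{eq:main}.

\begin{lemma}[Crandall--Ishii--Lions {\cite[Theorem 3.2]{CIL}}]\label{lem:sums}
Let $u\in C(B_1)$ be a viscosity solution of \eqref{eq:main}. Suppose that $u(y)-u(x)-\Phi(x,y)$ has a local maximum at a point $(\bar x,\bar y)\in B_1\times B_1$ near which $\Phi$ is $C^2$, and let $A=D^2\Phi(\bar x,\bar y)$. For each $\delta>0$ there are $X,Y\in\Sym(n)$ with $F(X)\le\Theta\le F(Y)$ and
\begin{equation}\label{eq:sums}
Y[\eta]-X[\xi]\le A[(\xi,\eta)]+\delta\bigl(|\xi|^2+|\eta|^2\bigr)
\qquad\text{for all }\xi,\eta\in\R^n.
\end{equation}
\end{lemma}

Indeed, for any $\varepsilon>0$ the cited theorem gives a matrix $X$ from the closed subjet of $u$ at $\bar x$ and a matrix $Y$ from the closed superjet at $\bar y$ with $\operatorname{diag}(-X,Y)\le A+\varepsilon A^2$. The viscosity inequalities hold on closed semijets because $F$ is continuous, and we take $\varepsilon$ so small that $\varepsilon\|A\|^2\le\delta$.

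\begin{proposition}\label{prop:two-point}
Let $u$ be a continuous viscosity solution of \eqref{eq:main} in $B_1\subset\R^3$ with $|\Theta|<\pi/2$ and $\osc_{B_1}u\le M$. Suppose that $\rho\in(0,1/2)$ satisfies
\[
\beta:=\frac{M}{(1-2\rho)^2}<\sec\Theta.
\]
There is $K=K(|\Theta|,M,\rho)>0$ such that, for each $z\in B_\rho$,
\begin{equation}\label{eq:two-point}
u(y)-u(x)\le\Phi(x,y):=2K\rho|y-x|-\frac K2|y-x|^2+\beta\Bigl|\frac{x+y}2-z\Bigr|^2
\end{equation}
on the set $\mathcal D=\bigl\{(x,y):|y-x|\le2\rho,\ |\tfrac{x+y}2-z|\le1-2\rho\bigr\}$.
\end{proposition}

\begin{proof}
Choose $\delta>0$ with $m:=\beta+2\delta<\sec\Theta$, let $T$ be given by Lemma~\ref{lem:gap}, and set
\[
K=\frac{M}{2\rho^2}+\frac{T^2}{\delta}.
\]
The set $\mathcal D$ is compact, and $|x|,|y|\le|z|+1-\rho<1$ on it. If \eqref{eq:two-point} fails, then $Z(x,y)=u(y)-u(x)-\Phi(x,y)$ attains a positive maximum over $\mathcal D$ at some $(\bar x,\bar y)$.

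\medskip
\emph{Step 1: The maximum lies in the interior of $\mathcal D$, and $\bar x\ne\bar y$.}

\smallskip
The first two terms of $\Phi$ have a nonnegative sum on $\mathcal D$, equal to $2K\rho^2\ge M$ when $|y-x|=2\rho$. The last term is nonnegative, and equals $M$ when $|\frac{x+y}2-z|=1-2\rho$. Hence $Z\le0$ on $\partial\mathcal D$. On the diagonal, $Z=-\Phi\le0$.

\medskip
\emph{Step 2: A dimension count gives a contradiction.}

\smallskip
By Step~1, Lemma~\ref{lem:sums} applies at $(\bar x,\bar y)$. Let $X,Y$ be the resulting matrices, and take $\mu,V,W$ from Lemma~\ref{lem:gap}. On the three-dimensional space $V\times W$, the requirement that $\eta-\xi$ be a multiple of $\bar y-\bar x$ amounts to two linear conditions. It is therefore met by some $(\xi,\eta)\in V\times W$ with $|\xi|^2+|\eta|^2=1$. Write $d=|\eta-\xi|$, and note that $|\xi+\eta|^2\le2$.

For small $|s|$, the distance between $\bar x+s\xi$ and $\bar y+s\eta$ is an affine function of $s$ with slope $\pm d$. Consequently $D^2\Phi(\bar x,\bar y)[(\xi,\eta)]=-Kd^2+\frac\beta2|\xi+\eta|^2$, and \eqref{eq:sums} gives
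\[
Y[\eta]-X[\xi]\le-Kd^2+\beta+\delta.
\]
On the other hand, by \eqref{eq:gap},
\[
Y[\eta]-X[\xi]\ge m+\mu\,(\eta-\xi)\cdot(\eta+\xi)\ge\beta+2\delta-\sqrt2\,Td.
\]
Together these inequalities yield
\[
\delta\le\sqrt2\,Td-Kd^2\le\frac{T^2}{2K}\le\frac\delta2,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Passing to $R^{-2}u(Rx)$, we may take $R=1$. Since $M<\sec\Theta$, Proposition~\ref{prop:two-point} applies for a small $\rho$ depending on $|\Theta|$ and $M$. Given $x,y\in B_\rho$, use it with $z=(x+y)/2$. Then $(x,y)\in\mathcal D$, and \eqref{eq:two-point} gives $u(y)-u(x)\le2K\rho|y-x|$. As $x$ and $y$ are interchangeable, the theorem holds with $C=2K\rho$.
\end{proof}

\begin{remark}\label{rem:higher}
For every $n\ge3$ and every phase, the conclusion of Theorem~\ref{thm:main} holds in $\R^n$ when
\[
M<\tan\frac{\pi}{2(n-1)},
\]
with $\rho$ and $C$ depending only on $n$ and $M$. At $\Theta=0$ this is the bound predicted in the closing remarks of \cite{LW}.

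The proof of Proposition~\ref{prop:two-point} is unchanged once Lemma~\ref{lem:gap} is known with $\dim V+\dim W=n$ for $m=\tan\omega$, where $0<\omega<\frac{\pi}{2(n-1)}$. To prove that version, put $t=\max\{\tan((n-1)\omega),\cot2\omega\}$ and $T=t+m$. The cases $a_1\le t$ and $b_n\ge-t$ are handled as before. In the remaining case,
\[
\sum_{k=1}^{n-1}(\arctan b_k-\arctan a_{k+1})
=F(Y)-F(X)+\arctan a_1-\arctan b_n>2(n-1)\omega,
\]
so $\arctan b_k-\arctan a_{k+1}>2\omega$ for some $k$. This implies $b_k>-t$ and $a_{k+1}<t$. It also implies $b_k-a_{k+1}>2m$, because $\arctan$ increases by at most $2\omega$ on an interval of length $2m$. Now $\mu$, $V$ and $W$ are chosen as in Lemma~\ref{lem:gap}.
\end{remark}

\end{document}
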